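\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Hyp}{{\mathbb H}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title{Biminimal Surfaces via the First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Loubeau and Montaldo. For a horizontally homothetic submersion from a three-dimensional space form of curvature $c$ to a surface, with minimal fibres and integrable horizontal distribution, the inverse image of a curve is biminimal with respect to $2c$ exactly when the curve is free biminimal. We compare the two first variations directly, without computing the Euler-Lagrange equation of either problem. The same method proves their companion theorem on Riemannian submersions.
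\end{abstract}

\maketitle

\section{Introduction}

A surface swept out by the fibres over a curve often solves a variational problem because the curve solves a similar one. The best known instance is Pinkall's construction of Willmore tori from elastic curves~\cite{Pinkall}. Loubeau and Montaldo~\cite{LM} found that the bienergy, which measures how far a map is from being harmonic, behaves in this way under normal deformations. Our aim is to read their result off the functional itself.

We begin with the objects involved.

\begin{definition}
The {\em energy} and the {\em bienergy} of a map $u:P\to M$ between Riemannian manifolds are
$$
E(u)=\frac12\int_P|du|^2,\qquad E_2(u)=\frac12\int_P|\tau(u)|^2,
$$
where $\tau(u)=\trace\nabla du$ is the tension field. For $\lambda\in\R$ we put $E_{2,\lambda}=E_2+\lambda E$.
\end{definition}

For a compactly supported vector field $V$ along $u$, we write $\delta E(u)[V]$, $\delta E_2(u)[V]$, and so on, for the derivative at $\varepsilon=0$ along a compactly supported variation $u_\varepsilon$ with variation field $V$. The metric of $P$ is kept fixed, and the integrals are taken over a compact set containing the support of the variation. Differentiation under the integral sign shows that these derivatives depend only on $V$, and linearly.

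\begin{definition}[\cite{LM}]
An isometric immersion $u$ is {\em biminimal with respect to $\lambda$} if $\delta E_{2,\lambda}(u)[V]=0$ for every compactly supported normal field $V$. It is {\em free biminimal} if this holds with $\lambda=0$.
\end{definition}

By a partition of unity, this is a local property. We shall need only two facts about the tension field (see~\cite{ES,BW}): it is normal when $u$ is an isometric immersion, and, for every map,
\begin{equation}\label{first}
\delta E(u)[V]=-\int_P\langle\tau(u),V\rangle .
\end{equation}

The main theorem of~\cite{LM} (Theorem~3.5 of the arXiv version) is Theorem~\ref{main} below. Its original proof starts from Jiang's formula for the bitension field~\cite{Jiang}, and derives one Euler-Lagrange equation for curves and another for hypersurfaces. The two are then matched by computing the mean curvature, Laplacian and Gaussian curvature of the surface, and by applying the Gauss equation and a generalised O'Neill formula. Later treatments of cylinders over curves also go through the Euler-Lagrange equations~\cite{Inoguchi,Ou}.

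The closest work is that of Mohammed Cherif~\cite{Cherif}, who computes the bitension field of an inclusion $J\times_fP\subset J\times_fN$ from Jiang's formula and the connection and curvature tensor of a warped product. Our identity~\eqref{key} is, up to conventions, an integrated form of the normal part of his formula. What we contribute is a way of reaching it, and the theorem, without any of these computations.

The idea is that a normal variation of the surface is a family of normal variations of the curve, one for each point of the fibre. To first order, the bienergy of the surface is a weighted integral of the bienergies of these curves, plus one cross term. Integration by parts shows that this term cancels the variation of $2cE$. Working with the functional is in the spirit of~\cite{Pinkall} and of the reduction method of Montaldo and Ratto~\cite{MR}, but we treat all normal variations and need no principle of symmetric criticality.

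\smallskip
\noindent{\it Notation}.
Everything is smooth, and $M^3(c)$ has constant sectional curvature $c$. Given a submersion $\phi:(M^3,g)\to(N^2,h)$, we denote by $U$ a local unit vertical field and by $\theta=g(U,\cdot)$ its dual form. Curves $\gamma:I\to N$ are parametrised by arc-length $t$ and lie in $\phi(M)$. If $\gamma$ is not embedded, $S=\phi^{-1}(\gamma(I))$ means the immersed surface $\{(x,t):\phi(x)=\gamma(t)\}$. The isometric immersion of $S$ into $M$ is called $\iota$. Subscripts $s,t$ are partial derivatives, and $\nabla_s,\nabla_t$ are covariant derivatives in $N$.

\section{Biminimal surfaces via horizontally homothetic submersions}

The submersion $\phi$ is {\em horizontally homothetic} if $\phi^*h=\Lambda^2g$ on horizontal vectors, for a positive function $\Lambda$ whose horizontal derivatives vanish. The following local description is classical (cf.~\cite[Chapter~12]{BW}), and we include its proof.

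\begin{lemma}\label{warped}
Let $\phi:M^3(c)\to(N^2,h)$ be a horizontally homothetic submersion with minimal fibres and integrable horizontal distribution. Then $\phi$ is locally the projection $J\times N_0\to N_0$, with $J$ an interval, $N_0\subset N$ open, and
$$
g=ds^2+f(s)^2h,\qquad f''=-cf .
$$
\end{lemma}

\begin{proof}
The fibres are geodesics, so $d\theta(U,X)=g(\nabla_UU,X)-g(\nabla_XU,U)=0$ for all $X$. By integrability, $d\theta$ also vanishes on horizontal pairs. Hence $\theta=ds$ locally, and $(s,\phi)$ is a local diffeomorphism under which $g=ds^2+\Lambda^{-2}h$. The level sets of $s$ are horizontal, so $f=1/\Lambda$ depends only on $s$.

A field $X$ lifted from $N_0$ is a Jacobi field along the fibres, since it generates a variation through fibres. Koszul's formula gives $\nabla_UX=(f'/f)X$, so the Jacobi equation reads $(f''/f)X=-cX$.
\end{proof}

\begin{theorem}[Loubeau-Montaldo]\label{main}
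Let $\phi:M^3(c)\to(N^2,h)$ be a horizontally homothetic submersion with minimal fibres and integrable horizontal distribution, and let $\gamma:I\to N^2$ be a curve parametrised by arc-length. Then $S=\phi^{-1}(\gamma(I))$ is biminimal with respect to $2c$ if and only if $\gamma$ is free biminimal.
\end{theorem}

\begin{proof}
Both properties are local, so we work in the product of Lemma~\ref{warped}. There $\iota(s,t)=(s,\gamma(t))$, and $S$ has metric $ds^2+f^2dt^2$ and area element $f\,ds\,dt$.

Any map $S\to M$ of the form $F(s,t)=(s,\Gamma(s,t))$ has energy
$$
E(F)=\frac12\iint\big(f+f^3|\Gamma_s|^2+f|\Gamma_t|^2\big)\,ds\,dt .
$$
Varying $\Gamma$ with a field $W$, we get the first variation $-\iint h\big(\nabla_s(f^3\Gamma_s)+f\nabla_t\Gamma_t,W\big)\,ds\,dt$. By~\eqref{first} this equals $-\iint f^3h\big(d\phi(\tau(F)),W\big)\,ds\,dt$, so
\begin{equation}\label{tension}
d\phi(\tau(F))=f^{-2}\,\nabla_t\Gamma_t+f^{-3}\,\nabla_s(f^3\Gamma_s).
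\end{equation}

The normal fields of $S$ are the fields $(0,V)$ with $V(s,t)\in T_{\gamma(t)}N$ orthogonal to $\gamma'(t)$. Take one with compact support, and realise it by $\Gamma=\exp_{\gamma(t)}(\varepsilon V(s,t))$. Then $\Gamma_s=\varepsilon V_s+O(\varepsilon^2)$. Moreover, the vertical part of $\tau(F)$ is $O(\varepsilon)$, because $\tau(\iota)$ is normal to $S$ and $\partial_s$ is tangent to it. Put $v=h(\tau(\gamma),V)$. As $\tau(\gamma)=\nabla_t\gamma'$ does not depend on $s$, squaring~\eqref{tension} gives
\begin{equation}\label{square}
\tfrac12|\tau(F)|^2f=\tfrac12f^{-1}|\nabla_t\Gamma_t|^2+\varepsilon\,f^{-2}(f^3v_s)_s+O(\varepsilon^2).
\end{equation}

For fixed $s$, the integral $\frac12\int|\nabla_t\Gamma_t|^2dt$ is the bienergy of the curve $\Gamma(s,\cdot)$, which is a normal variation of $\gamma$. For the second term, two integrations by parts give
$$
\int f^{-2}(f^3v_s)_s\,ds=2\int f'v_s\,ds=-2\int f''v\,ds .
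$$
Finally, $\delta E(\iota)[V]=-\iint fv\,ds\,dt$ by~\eqref{first} and~\eqref{tension}. Altogether,
\begin{equation}\label{key}
\delta E_{2,\lambda}(\iota)[V]=\int\delta E_2(\gamma)[V(s,\cdot)]\,\frac{ds}{f}-\iint(2f''+\lambda f)\,v\,ds\,dt .
\end{equation}

For $\lambda=2c$ the last integral vanishes, since $f''=-cf$. Thus, if $\gamma$ is free biminimal, $S$ is biminimal with respect to $2c$. Conversely, suppose that $S$ is, and let $W$ be a compactly supported normal field along $\gamma$. Choose a bump function $a(s)$ with $\int a/f\,ds=1$. Then~\eqref{key}, with $V=aW$, gives $\delta E_2(\gamma)[W]=0$.
\end{proof}

\begin{remark}
In~\cite{LM} it is also assumed that $S$ has Gaussian curvature $c$. We have not used this. It always holds, as the curvature of $ds^2+f^2dt^2$ is $-f''/f$.
\end{remark}

\begin{remark}\label{unique}
Identity~\eqref{key} holds in every warped product $(J\times N,\,ds^2+f^2h)$, whatever $f$ and $\dim N$. Its right-hand side can be written
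$$
\int\delta E_{2,\mu(s)}(\gamma)[V(s,\cdot)]\,\frac{ds}{f},\qquad \mu=f(2f''+\lambda f).
$$
Taking $V=aW$ with arbitrary $a$, we see that $S$ is biminimal with respect to $\lambda$ if and only if $\gamma$ is biminimal with respect to $\mu(s)$ for every $s$. If $\gamma$ is not a geodesic, then $\delta E(\gamma)[W]\neq0$ for some normal $W$, and $\mu$ must be constant. In a space form $\mu=(\lambda-2c)f^2$, so $2c$ is then the only possible multiplier unless $f$ is constant.
\end{remark}

\section{Biminimal surfaces via Riemannian submersions}

The companion result~\cite[Theorem~3.6]{LM} allows a non-integrable horizontal distribution. Let $\phi:M^3\to(N^2,h)$ be a Riemannian submersion with minimal fibres. Orient $N$ locally, with area form $v_h=h(j\,\cdot,\cdot)$, where $j$ is the rotation by $\pi/2$. As in Lemma~\ref{warped} we have $d\theta(U,\cdot)=0$, so
$$
d\theta=b\,\phi^*v_h
$$
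for a function $b$, determined up to sign.

\begin{theorem}\label{second}
Let $\phi:M^3\to N^2$ be a Riemannian submersion with minimal fibres and $b^2$ constant, and let $\gamma:I\to N^2$ be a curve parametrised by arc-length. Then $S=\phi^{-1}(\gamma(I))$ is biminimal with respect to $\lambda$ if and only if $\gamma$ is biminimal with respect to $\lambda+b^2$. In particular, this applies to every Riemannian submersion $M^3(c)\to N^2(\bar c)$ with minimal fibres, and then $b^2=\bar c$.
\end{theorem}

\begin{proof}
Since $U$ is tangent to $S$, the form $\iota^*\theta$ is closed. Locally it equals $ds$, and $S$ has metric $ds^2+dt^2$.

For a map $F:S\to M$, put $\Gamma=\phi\circ F$ and $\beta=F^*\theta$, so that $|dF|^2=|d\Gamma|^2+|\beta|^2$. If we vary $F$ along the horizontal lift of a field $W$, Cartan's formula gives
\begin{equation}\label{cartan}
\delta\beta=b\,h(jW,d\Gamma(\cdot)).
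\end{equation}
Comparing the resulting variation of the energy with~\eqref{first}, we obtain
\begin{equation}\label{tension2}
d\phi(\tau(F))=\nabla_t\Gamma_t+\nabla_s\Gamma_s+b\,j\big(\beta(\partial_s)\Gamma_s+\beta(\partial_t)\Gamma_t\big).
\end{equation}
The last term is the familiar Lorentz force of Kaluza-Klein theory.

Now let $F$ be a compactly supported normal variation of $\iota$. Its field is the horizontal lift of some $V(s,t)$ orthogonal to $\gamma'(t)$. At $\varepsilon=0$ we have $\beta=ds$ and $\Gamma_s=0$. As $jV$ is parallel to $\gamma'$, \eqref{cartan} gives $\beta(\partial_t)\Gamma_t=\varepsilon b\,jV+O(\varepsilon^2)$, and therefore
$$
d\phi(\tau(F))=\nabla_t\Gamma_t+\varepsilon\,(V_{ss}+b\,jV_s-b^2V)+O(\varepsilon^2).
$$
The vertical part of $\tau(F)$ is again $O(\varepsilon)$. When we square and integrate, the terms in $V_{ss}$ and $V_s$ disappear, because $\tau(\gamma)$ does not depend on $s$. Hence
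$$
\delta E_{2,\lambda}(\iota)[V]=\int\delta E_2(\gamma)[V(s,\cdot)]\,ds-(\lambda+b^2)\iint h(\tau(\gamma),V)\,ds\,dt .
$$
By~\eqref{first}, the right-hand side is $\int\delta E_{2,\lambda+b^2}(\gamma)[V(s,\cdot)]\,ds$, and the equivalence follows as in Theorem~\ref{main}.

For the last assertion, let $X,Y$ be orthonormal horizontal fields. The vertical part of $[X,Y]$ has length $|b|$, and the fibres are geodesics. O'Neill's formulae~\cite{ONeill} for the sectional curvatures thus read
$$
K(X,Y)=\bar c-\tfrac34b^2,\qquad K(X,U)=\tfrac14b^2 .
$$
Both are equal to $c$, so $b^2=\bar c$.
\end{proof}

\section{Examples in three-dimensional geometries}

To recover the families of~\cite[Sections~4 and~5]{LM} that come from submersions, it is enough to read off $f$ or $b$.

\subsection{Space forms}
Theorem~\ref{main} applies to the following metrics $ds^2+f^2h$. In each case, free biminimal curves of $N$ correspond to surfaces biminimal with respect to $\lambda$.
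$$
\begin{array}{c|ccccc}
M&\R^3&\R^3\setminus\{0\}&\Hyp^3&\Hyp^3&\Sph^3\setminus\{\pm p\}\\ \hline
N&\R^2&\Sph^2&\R^2&\Hyp^2&\Sph^2\\
f&1&s&e^{-s}&\cosh s&\sin s\\
\lambda&0&0&-2&-2&2
\end{array}
$$
By Remark~\ref{unique}, in the last four cases no other multiplier occurs for a non-geodesic curve. The Hopf map $\Sph^3\to\Sph^2(\frac12)$ falls under Theorem~\ref{second}, with $b^2=4$.

\subsection{Other Thurston geometries}
The projections of $\Sph^2\times\R$ and $\Hyp^2\times\R$ onto their first factors have $b=0$, so the surface and the curve have the same multiplier. For the Heisenberg group and for $\widetilde{\mathrm{SL}_2(\R)}$ we have $g=\theta^2+h$ with, respectively,
$$
\theta=dz-x\,dy,\quad h=dx^2+dy^2,\qquad\text{and}\qquad
\theta=dx+\frac{dy}{z},\quad h=\frac{dy^2+dz^2}{z^2}.
$$
In both cases $d\theta=\pm v_h$. By Theorem~\ref{second}, the cylinder over $\gamma$ is biminimal with respect to $\lambda$ exactly when $\gamma$ is biminimal with respect to $\lambda+1$.

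\begin{thebibliography}{99}

\bibitem{BW} P.~Baird and J.~C.~Wood, {\em Harmonic Morphisms between Riemannian Manifolds}, Oxford University Press, 2003.

\bibitem{ES} J.~Eells and J.~H.~Sampson, Harmonic mappings of Riemannian manifolds, {\em Amer. J. Math.} 86 (1964), 109--160.

\bibitem{Inoguchi} J.~Inoguchi, Biminimal submanifolds in contact 3-manifolds, {\em Balkan J. Geom. Appl.} 12 (2007), no.~1.

\bibitem{Jiang} G.~Y.~Jiang, 2-harmonic maps and their first and second variational formulas, {\em Chinese Ann. Math. Ser. A} 7 (1986), 389--402.

\bibitem{LM} E.~Loubeau and S.~Montaldo, Biminimal immersions, {\em Proc. Edinb. Math. Soc.} 51 (2008), 421--437; arXiv:math/0405320.

\bibitem{Cherif} A.~Mohammed Cherif, Construction of normally biharmonic submanifolds, arXiv:2604.22047 (2026).

\bibitem{MR} S.~Montaldo and A.~Ratto, A general approach to equivariant biharmonic maps, {\em Mediterr. J. Math.} 10 (2013), 1127--1139; arXiv:1109.6207.

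\bibitem{ONeill} B.~O'Neill, The fundamental equations of a submersion, {\em Michigan Math. J.} 13 (1966), 459--469.

\bibitem{Ou} Y.-L.~Ou, Biharmonic hypersurfaces in Riemannian manifolds, {\em Pacific J. Math.} 248 (2010), 217--232; arXiv:0901.1507.

\bibitem{Pinkall} U.~Pinkall, Hopf tori in $S^3$, {\em Invent. Math.} 81 (1985), 379--386.

\end{thebibliography}

\end{document}
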